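\documentclass[11pt,letterpaper,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Optimal delay on broadcast erasure channels\\ with feedback: a three-halves law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a transmitter streaming $b$-bit packets to $n\ge2$ receivers over independent, identical erasure channels with perfect feedback, at a fraction $1-\eps$ of capacity. The code is arbitrary, and any header must be sent over the channel. We determine the minimum mean in-order delay to within constant factors, uniformly in $n$, $\eps$ and $b\le1/\eps$. The delay until all receivers have a packet is of order $\eps^{-2}\log(1+\sqrt{n\eps/b})$, and the delay at a typical receiver is of order $\eps^{-2}\min\{1,\sqrt{n\eps/b}\}$. On a fixed channel both grow like $\eps^{-3/2}$, strictly between the $\eps^{-1}$ of a single receiver and the $\eps^{-2}$ of block coding. First, we prove a converse for all codes, linear or not, based on the fact that a transmitter near capacity can act on only $2\eps b$ bits of its feedback per slot. Second, we match it with random linear combinations in which half of each block is deferred to the next block, the half being chosen by online vector balancing.
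\end{abstract}

\section{Introduction}

This paper asks for the least delay with which a stream of packets can be broadcast to $n\ge 2$ receivers. Each slot carries $b$ bits, each receiver gets the slot independently with probability $q$, and the transmitter learns the outcome at once. Packets of $b$ bits arrive at rate $(1-\eps)q$ and must be delivered in order. Let $\bar D^*_{n:n}$ be the least mean delay, over all codes, until every receiver has a packet. Let $\bar D^*$ be the least mean delay at a uniformly chosen receiver. Our main result (Thm.~\ref{thm:main}) is that, for $b\le1/\eps$,
\begin{equation}\label{eq:main}
\bar D^*_{n:n}\asymp\frac1{\eps^2}\log\left(1+\sqrt{\frac{n\eps}{b}}\right),\qquad
\bar D^*\asymp\frac1{\eps^2}\min\left\{1,\sqrt{\frac{n\eps}{b}}\right\},
\end{equation}
with constants that depend only on $q$. In particular, for fixed $n\ge2$ and $b$, the optimal delay is of order $\eps^{-3/2}$.

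\subsection{Motivation and related work}

Xie and Weber \cite{XW} study the time $Y^{(c)}_{n:n}$ needed to deliver a block of $c$ packets to $n$ receivers by random linear combinations (RLC), continuing \cite{EOMA,SES}. They show that the expected time per packet decreases in $c$ to $1/q$. Throughput is thus bought with delay. For large $c$ the excess $\E[Y^{(c)}_{n:n}]-c/q$ is of order $\sqrt{c\log n}$, so a gap $\eps$ to capacity calls for blocks of order $\eps^{-2}\log n$. Moving-window codes make the delay at a given receiver independent of $n$ \cite{Wu}. The underlying question is how much of this delay is forced by the channel.

With one receiver, retransmission gives delay of order $\eps^{-1}$. Sundararajan, Shah and M\'edard \cite{SSM} observe that the code of Durvy, Fragouli and Thiran \cite{DFT} keeps this order with two receivers, and conjecture that it can be kept with three. Codes for more receivers and related tradeoffs are studied in \cite{SSaM,FSM,JKW}. In the model of \cite{SSM} the coding coefficients depend on the feedback and travel in a header that is not charged to the rate. On a channel with a fixed number of bits per slot, however, even one header bit per packet keeps the rate away from capacity. Gallager \cite{Gal} initiated the study of such protocol information, and \cite{GGT} accounts for it in the capacity problem for private messages. We are not aware of an earlier lower bound on its cost in broadcast delay, or of a code with delay $o(\eps^{-2})$ that pays for its headers. Our converse does not contradict the conjecture in its own model. It shows that at a fixed packet length the order $\eps^{-1}$ is unattainable, already for two receivers.

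The closest information-theoretic work is that of Trillingsgaard, Yang, Durisi and Popovski \cite{TYDP}. They send one common message to two receivers, and use feedback to keep the two information densities together by tilting the input distribution. They assume that each individual capacity exceeds the common-message capacity. This fails for erasure channels, where one input distribution is best for everybody. We instead steer the \emph{age} of the information that each receiver holds.

The exponent $3/2$ has the following informal explanation. Over $\eps^{-2}$ slots the reception counts of two receivers drift apart by about $1/\eps$, and a code so close to capacity cannot discard the difference. If the delay is $D$, the luckier receiver must hold its surplus as information about the last $D$ slots. Chance alone gives a surplus of $\sqrt D$. To create a surplus of $1/\eps$, the signal must depend on about $\eps^{-2}/D$ bits of feedback. Each receiver sees the feedback of the other as noise, so only about $\eps bD$ such bits can be afforded. Hence $D$ is at least of order $b^{-1/2}\eps^{-3/2}$.

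Several of our tools are borrowed. The converse uses a pointwise form of the telescoping behind the Csisz\'ar--K\"orner sum identity \cite{CK}. The code uses a variant of the online balancing theorem of Bansal and Spencer \cite{BS}. We prove that variant with the regularized maximum of \cite{ALO}, applied to discrepancy in \cite{PV}, and a drift argument in the manner of Hajek \cite{Haj}. The queueing estimate is Kingman's \cite{Kin}.

\subsection{Outline}

We give the model in \S\ref{sec:model} and treat codes that ignore the feedback in \S\ref{sec:nofb}. The lower bounds are in \S\ref{sec:conv}, and the code that meets them is in \S\ref{sec:code}. The two are combined in \S\ref{sec:dep}, and \S\ref{sec:concl} concludes. The longer proofs are in the appendices. Table~\ref{tab:results} lists the results.

\begin{table}[!ht]
\centering
\caption{Summary of results}\label{tab:results}
\begin{tabular}{ll}
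\S/Result & Description\\ \hline\hline
\S\ref{sec:nofb} & \textbf{Delay without feedback}\\
Prop.~\ref{prop:nofb} & Delay of order $\eps^{-2}$ at each receiver, for all $n$\\ \hline
\S\ref{sec:conv} & \textbf{Delay under arbitrary codes}\\
Prop.~\ref{prop:budget} & At most $2\eps b$ bits of feedback per slot affect the signal\\
Prop.~\ref{prop:lower} & Lower bounds on both delays\\
Prop.~\ref{prop:errors} & Lower bound when decoding errors are allowed\\ \hline
\S\ref{sec:code} & \textbf{Delay under deferred random linear combinations}\\
Prop.~\ref{prop:rounds} & Overhead per block\\
Prop.~\ref{prop:upper} & Upper bound on the delay, headers included\\ \hline
\S\ref{sec:dep} & \textbf{Dependence of the optimal delay on $\eps$, $n$ and $b$}\\
Thm.~\ref{thm:main} & Optimal order for all $n\ge2$ and $b\le1/\eps$\\
Cor.~\ref{cor:fixedn} & Optimal order for fixed $n\ge2$ and all $b$\\ \hline\hline
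\end{tabular}
\end{table}

\section{Model and notation}\label{sec:model}

Fix $q\in(0,1)$. Throughout, $n\ge2$ and $b\ge1$ are integers, $0<\eps\le1/2$, and
\[
d\equiv2^b,\qquad\lambda\equiv(1-\eps)q,\qquad\beta\equiv n\eps/b .
\]
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that depends only on $q$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Logarithms are natural unless a base is shown, and entropies are in nats. We put $[n]=\{1,\dots,n\}$, $(x)^+=\max(x,0)$ and $(x)^-=\max(-x,0)$. We use Hoeffding's lemma freely: a sum $V$ of $k$ independent random variables (RVs), each with range at most one, has $\E\,\e^{s(V-\E V)}\le\e^{s^2k/8}$.

\subsection{Channel and codes}

Slot $t$ is the interval $(t-1,t]$. In it the transmitter sends a symbol $X_t$ from the field $\mathbb F_d$. Receiver $j$ observes $Z_{j,t}=X_t$ if $S_{j,t}=1$ and an erasure otherwise, where the $S_{j,t}$ are independent Bernoulli$(q)$ RVs. We write $Z_j^t=(Z_{j,1},\dots,Z_{j,t})$ and $N_j(t)=\sum_{s\le t}S_{j,s}$. The indicators of all receivers up to slot $t$ are denoted $S^t$.

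The packets $U=(U_1,U_2,\dots)$ are independent and uniform on $\mathbb F_d$, and $U^i=(U_1,\dots,U_i)$. Packet $i$ arrives at time $a_i$, where $a_0=0$. The interarrival times are positive, independent and identically distributed, with mean $1/\lambda$ and variance at most $1/\lambda^2$. This covers periodic, Bernoulli and Poisson arrivals. Let $A(t)$ be the number of arrivals by time $t$.

All terminals share a random seed. The seed, packets, arrival times and erasures are mutually independent. A \emph{code} specifies $X_t$ as an arbitrary function of the seed, of $S^{t-1}$, and of the values and arrival times of the packets with $a_i\le t-1$. Receiver $j$ sees only the seed and its own outputs. Random coefficients are therefore free, since they can be read from the seed. Decisions based on feedback or on arrival times are not.

\subsection{Delay}

Packet $i$ is \emph{delivered} to receiver $j$ at the first $t$ at which the conditional law of $U^i$, given the seed and $Z_j^t$, is a point mass. Let $D_{j,i}$ be this time minus $a_i$, and define
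\[
\bar D\equiv\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\E\Big[\frac1n\sum_{j\in[n]}D_{j,i}\Big],\qquad
\bar D_{n:n}\equiv\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\E\Big[\max_{j\in[n]}D_{j,i}\Big].
\]
Their infima over all codes are $\bar D^*$ and $\bar D^*_{n:n}$. Every receiver needs at least one reception after a packet arrives. The maximum of $n$ independent geometric RVs with parameter $q$ has mean at least $(1+\frac12+\dots+\frac1n)/\log\frac1{1-q}$ \cite[Cor.~1]{XW}. So every code has
\begin{equation}\label{eq:trivial}
1\le\bar D\le\bar D_{n:n},\qquad\bar D_{n:n}\gtrsim\log n .
\end{equation}

\section{Delay without feedback}\label{sec:nofb}

This section collects standard facts in the form needed later. The proofs are in Appendix~\ref{app:nofb}. A \emph{combination} of a set of packets always has fresh independent uniform coefficients, read from the seed.

\begin{lemma}\label{lem:rank}
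Let unknowns in $\mathbb F_d$ form groups $1,\dots,M$ of sizes $k_1,\dots,k_M$. Suppose a receiver holds, for each $i$, $r_i$ combinations of groups $1,\dots,i$. For $p\le M$ and $0<s\le1/2$, the probability that these equations fail to determine groups $1,\dots,p$ is at most
$\sum_{i\le p}\exp\big(s\sum_{l\ge i}(k_l-r_l)\big)$.
\end{lemma}

In a \emph{$(k,k')$ stream}, time is cut into equal periods, and a group of $k$ symbols is produced at the end of each period. In each period, $k'$ fixed slots carry combinations of all groups produced so far.

\begin{lemma}\label{lem:stream}
Let $0<s\le1/2$, $k\le(q-s)k'$ and $\varrho\equiv\e^{-s^2k'/2}\le1/2$. In a $(k,k')$ stream, for $u\ge1$, the equations held by a given receiver at the end of period $p+u$ fail to determine groups $1,\dots,p$ with probability at most $2\varrho^u$.
\end{lemma}

For a sequence $z=(z_k)$ put $\cL_m(z)\equiv\max_{0\le i\le m}\sum_{k=i+1}^mz_k$. We say that RVs $(V_m)$ are \emph{at most $v$ on average} if $\sum_{m=1}^N\E V_m\le Nv$ for all $N$.

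\begin{lemma}\label{lem:queue}
$i)$ If $z$ is adapted to $(\cF_k)$, with $\E[z_k|\cF_{k-1}]\le-\delta<0$ and $\E[z_k^2|\cF_{k-1}]\le v$, then $\cL_m(z)$ is at most $v/\delta$ on average.
$ii)$ If $c$ is a positive integer and $0\le\tau\le c/\lambda-1$, then $\max_{i\in[m]}\{a_{ic}+(m-i)\tau\}-a_{mc}\lesssim c$ on average.
\end{lemma}

\begin{proposition}\label{prop:nofb}
There is a code that ignores the feedback and has $\bar D\lesssim\eps^{-2}$.
\end{proposition}

\section{Delay under arbitrary codes}\label{sec:conv}

Fix a code with $\bar D<\infty$. In this section and Appendix~\ref{app:conv}, all mass functions $P$ and all information measures are conditional on the seed and the arrival times. The symbols $\E$ and $\Pb$ average over everything. For a process $f$ define the time average
\[
\av{f}\equiv\limsup_{\tau\to\infty}\frac1\tau\sum_{t=1}^\tau\E f(t).
\]

Call $\Lambda$ a \emph{log-likelihood ratio} (LLR) if $\E\,d^{-\Lambda}\le1$. This holds when $\Lambda$ is the base-$d$ logarithm of the ratio of a true conditional mass function to another mass function. Since $d^{\max_j(\Lambda_j)^-}\le1+\sum_jd^{-\Lambda_j}$, Jensen's inequality gives, for any $m$ LLRs,
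\begin{equation}\label{eq:llr}
\E\max_{j\in[m]}(\Lambda_j)^-\le\log_2(1+m),\qquad\E(\Lambda_j)^+\le\E\Lambda_j+1 .
\end{equation}

\subsection{The rate budget}

For a string $Z$ of channel outputs with $k$ receptions and $k'$ erasures, let $\mu(Z)=q^k(1-q)^{k'}$. For side information $V$ put
\[
\imath(Z|V)\equiv-\log_d\frac{P(Z|V)}{\mu(Z)},
\]
and write $\imath(Z)$ if there is none. Define
\[
w_j(t)\equiv N_j(t)-\imath(Z_j^t),\qquad v_j(t)\equiv\imath(Z_j^t|U).
\]
Since $S_{j,s}$ is independent of $(X_s,Z_j^{s-1},U)$,
\begin{equation}\label{eq:wv}
w_j(t)=\sum_{s\le t}S_{j,s}\log_d\frac{P(X_s|Z_j^{s-1})}{1/d},\qquad
v_j(t)=-\sum_{s\le t}S_{j,s}\log_dP(X_s|Z_j^{s-1},U).
\end{equation}
Thus $w_j$ measures capacity lost because the signal is predictable, and $v_j$ measures capacity lost because it depends on things other than the packets. The increments of $w_j$ are LLRs, and so have nonnegative means. The increments of $v_j$ are nonnegative.

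Fix an integer $L\ge1$. The superscript $W$ denotes restriction to the window of slots $t+1,\dots,t+L$. Let $\cP_t\equiv(U^{A(t)},S^t)$ be the whole past at time $t$.

\begin{proposition}\label{prop:budget}
For every $j\in[n]$ and integer $T\ge1$,
\begin{equation}\label{eq:budget}
\av{w_j(t+T)-w_j(t)}\le q\eps T,\qquad\av{v_j(t+T)-v_j(t)}\le q\eps T .
\end{equation}
Moreover,
\begin{equation}\label{eq:openloop}
\av{I(S^W;X^W|\cP_t)}\le2\eps L\log d .
\end{equation}
\end{proposition}

\begin{IEEEproof}
Fix $\delta\in(0,1/2)$ and let $N=\lfloor(1-2\delta)\lambda\tau\rfloor$. The expected number of packets $i\le N$ not delivered to $j$ by time $\tau$ is at most
\[
N\,\Pb\big(a_N>(1-\delta)\tau\big)+\frac1{\delta\tau}\sum_{i\le N}\E D_{j,i}=o(\tau).
\]
The packets are independent, so $I(U;Z_j^\tau)\ge\sum_{i\le N}I(U_i;Z_j^\tau)\ge(N-o(\tau))\log d$. As $\delta$ is arbitrary,
\begin{equation}\label{eq:total}
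\E[w_j(\tau)+v_j(\tau)]=q\tau-I(U;Z_j^\tau)/\log d\le q\eps\tau+o(\tau).
\end{equation}
Both $\E w_j$ and $\E v_j$ are nonnegative and nondecreasing, and \eqref{eq:budget} follows.

Let $V=(\cP_t,U)$. The erasures $S^W$ are independent of $V$, so $I(S^W;X^W|\cP_t)\le H(X^W|V)$. Also $S_1^W$ and $S_2^W$ are independent given $V$, so $I(X^W;S_1^W|V)\le I(X^W;S_1^W|V,S_2^W)\le H(X^W|V,S_2^W)$. Hence
\[
H(X^W|V)\le\sum_{j=1}^2H(X^W|V,S_j^W)\le\sum_{j=1}^2\sum_{s=t+1}^{t+L}H(X_s|Z_j^{s-1},U).
\]
The last step uses the chain rule and the fact that $V$, $S_j^W$ and the inputs before slot $s$ determine $Z_j^{s-1}$. By \eqref{eq:wv}, the inner sum equals $q^{-1}\E[v_j(t+L)-v_j(t)]\log d$. Now apply \eqref{eq:budget}.
\end{IEEEproof}

The second receiver is essential in \eqref{eq:openloop}. A single receiver knows its own erasures, so the transmitter may react to them at no cost.

\subsection{Comparing two receivers}

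Define
\[
G_j(t)\equiv\imath(Z_j^W|\cP_t),\quad
\theta_j(t)\equiv\log_d\frac{P(Z_j^W|\cP_t)}{P(Z_j^W|U^{A(t)},Z_j^t)},\quad
\zeta_j(t)\equiv-\log_dP(U^{A(t)}|Z_j^{t+L}).
\]
Here $G_j$ is the new information that receiver $j$ obtains in the window. The product formula used in \eqref{eq:wv} gives $G_j\ge0$ and $\E[G_j|\cP_t]\le L$. Also $\zeta_j(t)=0$ almost surely on the event that the first $A(t)$ packets are delivered to $j$ by time $t+L$. Bayes' rule reads
\[
P(Z_j^{t+L})\,P(U^{A(t)}|Z_j^{t+L})=d^{-A(t)}\,P(Z_j^t|U)\,P(Z_j^W|U^{A(t)},Z_j^t).
\]
Taking logarithms gives the identity
\begin{equation}\label{eq:identity}
N_j(t+L)=A(t)+w_j(t+L)+v_j(t)+G_j(t)+\theta_j(t)-\zeta_j(t).
\end{equation}
Since $\cP_t$ determines $Z_j^t$, the term $\theta_j$ is an LLR. Packets arriving after $t$ are independent of $\cP_t$, so
\begin{align}
\E\theta_j(t)&=\frac{I(Z_j^W;\cP_t|U^{A(t)},Z_j^t)}{\log d}\le\frac{I(Z_j^W;\cP_t|U,Z_j^t)}{\log d}\nonumber\\
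&\le\frac{H(Z_j^W|U,Z_j^t)-H(S_j^W)}{\log d}=\E[v_j(t+L)-v_j(t)].\label{eq:theta}
\end{align}
In \eqref{eq:identity}, a large difference between two reception counts must therefore show up as a difference between the $G_j$. The next lemma gives the price of such a difference.

\begin{lemma}\label{lem:hybrid}
Let $S_1,S_2\in\{0,1\}^L$ consist of $2L$ independent Bernoulli$(q)$ RVs. Let $X\in\mathbb F_d^L$ be arbitrarily correlated with them, and let $Z_j$ be $X$ erased according to $S_j$. With $K=I(S_1,S_2;X)$,
\[
\E|\imath(Z_1)-\imath(Z_2)|\lesssim\sqrt{L(K+1)}+K/b .
\]
\end{lemma}

\begin{IEEEproof}
Let $V_s$ consist of the entries of $Z_1$ before position $s$ and those of $Z_2$ after it. Replacing the entries of $Z_2$ by those of $Z_1$ one at a time gives
\[
\imath(Z_1)-\imath(Z_2)=\sum_{s=1}^L\big[\imath(Z_{1,s}|V_s)-\imath(Z_{2,s}|V_s)\big].
\]
Let $Q(\cdot|V_s)$ be the law of the output in position $s$ if $X_s$ were erased by an independent Bernoulli$(q)$ RV. Put
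\[
Y_s=-\log_dP(X_s|V_s),\qquad\delta_{j,s}=\log\frac{P(Z_{j,s}|V_s)}{Q(Z_{j,s}|V_s)} .
\]
Then $\imath(Z_{j,s}|V_s)=S_{j,s}Y_s-\delta_{j,s}/\log d$. Since $\Pb(Y_s>1+y)\le d^{-y}$, we have $\E Y_s^2\le16$.

Let $\sigma\in\{\pm1\}$ be the sign of $\sum_s(S_{1,s}-S_{2,s})Y_s$. Define
\[
R_{1,s}=(X,\sigma,S_2,(S_{1,l})_{l<s}),\qquad R_{2,s}=(X,\sigma,S_1,(S_{2,l})_{l>s}),\qquad\kappa_{j,s}=I(S_{j,s};R_{j,s}).
\]
Each $R_{j,s}$ determines $(X_s,V_s,\sigma)$. By the chain rule and independence, $\sum_s\kappa_{1,s}=I(S_1;X,\sigma|S_2)\le K+\log2$. The same bound holds for $j=2$, with the chain rule taken in reverse order.

By Pinsker's inequality, $\E(\E[S_{j,s}|R_{j,s}]-q)^2\le\kappa_{j,s}/2$. Cauchy--Schwarz then gives $|\E[\sigma Y_s(S_{j,s}-q)]|\le3\sqrt{\kappa_{j,s}}$, and so
\[
\E\Big|\sum_s(S_{1,s}-S_{2,s})Y_s\Big|\le3\sum_{j,s}\sqrt{\kappa_{j,s}} .
\]
By data processing, $\E\delta_{j,s}\le I(S_{j,s};X_s,V_s)\le\kappa_{j,s}$. The inequality $\log y\le y-1$ bounds $\E(\delta_{j,s})^-$ by the total variation distance between the two joint laws, which is at most $\sqrt{\kappa_{j,s}/2}$. Hence $\E|\delta_{j,s}|\le\kappa_{j,s}+\sqrt{2\kappa_{j,s}}$. Sum over $j$ and $s$, and use $\sum_s\sqrt{\kappa_{j,s}}\le\sqrt{L(K+1)}$.
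\end{IEEEproof}

\subsection{Lower bounds on the delay}

The next two propositions are proved in Appendix~\ref{app:conv}, by applying \eqref{eq:identity} at two times to a typical receiver and to an unlucky one.

\begin{proposition}\label{prop:lower}
For every code and every $b\ge1$,
\[
\bar D\gtrsim\eps^{-1}+\eps^{-2}\min\{1,\sqrt\beta\},\qquad
\bar D_{n:n}\gtrsim\eps^{-2}\log(1+\sqrt\beta).
\]
\end{proposition}

The exponent does not come from requiring error-free decoding.

\begin{proposition}\label{prop:errors}
Consider any code, with $\bar D$ finite or not, and an integer $L\ge1$. Suppose every receiver can estimate every $U_i$ by time $a_i+L$ with error probability at most $\eps^2$. Then $L\gtrsim\eps^{-2}\min\{1,\sqrt\beta\}$.
\end{proposition}

\section{Delay under deferred random linear combinations}\label{sec:code}

Block RLC loses time because the lucky receivers wait for the unlucky ones at the end of each block. Our code sends each packet once uncoded, but repairs only half of the block at once. The other half is repaired together with the next block. The transmitter defers packets that the unlucky receivers missed and the lucky ones got, so that all receivers finish nearly together. The choice is made for whole chunks of packets, which keeps its description short.

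\subsection{Online balancing}

\begin{lemma}\label{lem:balance}
For each $B\ge1$ there are $\eta\in(0,1]$ and $C$ with the following property. Let $(\nu_{i,j},\xi_{i,j})$, for $i\in[M]$ and $j\in[n]$, be independent pairs of RVs. Suppose each of these RVs $V$ has $\E\,\e^{sV}\le\e^{Bs^2}$ for all real $s$, and that $\E\xi_{i,j}^2\ge1/B$. Then for every $g\in\mathbb R^n$ with $\|g\|_2\le\eta M$ there is a rule that chooses $\sigma_i\in\{\pm1\}$ from the vectors $\xi_i$ and $(\nu_l,\xi_l)_{l<i}$, such that
\[
\E\Big\|g+\sum_{i=1}^M(\nu_i+\sigma_i\xi_i)\Big\|_\infty^2\le Cn_0\log\frac{\e n}{n_0},\qquad n_0\equiv\min\{n,M\}.
\]
\end{lemma}

The rule is explicit, and is given with the proof in Appendix~\ref{app:code}.

\begin{remark}
Bansal and Spencer \cite{BS} obtain the order $\sqrt n$ for uniform sign vectors with $g=\nu=0$. We also need the offset $g$, the uncontrolled noise $\nu$, unbounded entries, and the range $M<n$.
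\end{remark}

\subsection{The code}

The parameters are a chunk length $\ell$ and a number of steps $M$. Put
\[
c\equiv2M\ell,\qquad\Delta\equiv\sqrt{\ell\,n_0\log(\e n/n_0)}\ \ge1,
\]
and assume $\Delta\le c$. If $n>M$ then $\log(\e n/M)=2\Delta^2/c\le2\Delta$. So in all cases
\begin{equation}\label{eq:logn}
\log(n/n_0)\le2\Delta^2/c,\qquad\log n\le3\Delta .
\end{equation}

\emph{Rounds.} The packets form consecutive blocks of $c$, and each block is cut into $M$ pairs of chunks of $\ell$ packets. Some slots are reserved for control, as described below, and the rest are \emph{data slots}. Round $k$ uses consecutive data slots. It starts as soon as round $k-1$ has ended and block $k$ has arrived. At its start, the \emph{coding window} is reset to the packets deferred in round $k-1$. Step $i\in[M]$ of the round is as follows.
\begin{enumerate}
\item Send the two chunks of pair $i$, labelled $+$ and $-$, uncoded.
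\item Choose a sign $\sigma_i$. Add chunk $\sigma_i$ to the coding window, and defer the other chunk.
\item Send $m_i$ combinations of the coding window, where $m_1+\dots+m_i=\lceil2i\ell(1-q)/q\rceil$.
\end{enumerate}
The steps take $F\equiv\lceil c/q\rceil$ slots in all. After them, the transmitter sends combinations until the packets and equations held by every receiver determine the coding window. This ends the round. Further combinations of the same window fill any data slots before the next round, and zeros are sent before the first round.

\emph{Signs.} Consider round $k$. Let $x^{\pm}_{i,j}$ be the number of packets of chunk $\pm$ of pair $i$ missed by receiver $j$, minus $(1-q)\ell$. Let $y_{i,j}$ be the number of combinations it receives in step $i$, minus $qm_i$. Its \emph{debt} $h_{k,j}=\sum_ix^{-\sigma_i}_{i,j}$ is the number of deferred packets it lacks, minus $(1-q)M\ell$. Nothing is deferred initially, so $h_{0,j}=-(1-q)M\ell$.

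The vectors
\[
\nu_i=\frac{x_i^++x_i^--2y_i}{2\sqrt\ell},\qquad\xi_i=\frac{x_i^+-x_i^-}{2\sqrt\ell}
\]
satisfy the hypotheses of Lem.~\ref{lem:balance} with $B$ depending only on $q$, by Hoeffding's lemma and $\E\xi_{i,j}^2=q(1-q)/2$. Take $\eta$ from that lemma, and define
\[
\alpha\equiv\frac{4\Delta}{\eta c},\qquad\Psi(h)\equiv\frac1\alpha\log\Big(\frac1n\sum_{j\in[n]}\cosh\big(\alpha(h_j)^+\big)\Big).
\]
Below, a scalar subtracted from a vector is subtracted from each coordinate, and positive parts are taken coordinatewise. Set
\[
\pi_k\equiv\min\{\pi\ge0:\Psi(h_{k-1}-\pi)\le1/\alpha\},\qquad g_k\equiv(h_{k-1}-\pi_k-\Delta)^+ .
\]
The amount $\pi_k+\Delta$ of each debt will be paid with extra slots, and the rest, $g_k$, will be moved into the new block.

The function $f(x)=\cosh(\alpha(x)^+)-1$ satisfies $f'\ge\alpha f$, so $f(x-\Delta)\le\e^{-\alpha\Delta}f(x)$. By \eqref{eq:logn}, $\e^{-\alpha\Delta}\le n_0/n$. Hence
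\[
\tfrac12\alpha^2\|g_k\|_2^2\le\sum_jf(g_{k,j})\le\e^{-\alpha\Delta}n(\e-1)\le2n_0,
\]
which gives $\|g_k\|_2\le\eta M\sqrt\ell$. We choose the signs by Lem.~\ref{lem:balance} with offset $g_k/\sqrt\ell$.

Let $\cF_k$ be generated by all arrival times and by the erasures and coefficients of rounds $1,\dots,k$. Given $\cF_{k-1}$, the erasures and coefficients of round $k$ are fresh. So
\begin{equation}\label{eq:resid}
r_k\equiv g_k+\sum_i(x_i^{\sigma_i}-y_i)\quad\text{satisfies}\quad\E\big[\|r_k\|_\infty^2\,\big|\,\cF_{k-1}\big]\lesssim\Delta^2 .
\end{equation}
The debts evolve as
\begin{equation}\label{eq:debt}
h_k=g_k+\gamma_k-r_k,\qquad\gamma_k\equiv\sum_i(x_i^++x_i^--y_i).
\end{equation}
Here $\gamma_{k,j}$ is $qF$ minus the number of receptions by $j$ in the $F$ slots. It is a centered binomial RV that does not depend on the signs.

\emph{Control slots.} Time is cut into periods of $c$ slots. A period contains at most one start of a round and at most $M$ choices of a sign. Its \emph{record} lists the position of that start, if any, and the signs. It fits in
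\[
k_0=\big\lceil\big(M+\lceil\log_2(c+1)\rceil\big)/b\big\rceil
\]
symbols. The records are sent as a $(k_0,k_0')$ stream in the first
\[
k_0'=\big\lceil2k_0/q+8q^{-2}\log(2n)\big\rceil
\]
slots of each period. The parameters will be chosen so that $k_0'\le\eps c/2$. Feedback about these slots is ignored.

A receiver that has the records of the first $p$ periods knows the role and the coefficients of every slot in those periods. If round $m+1$ ends within them, it can therefore recover blocks $1,\dots,m$ without error. No other header is used.

\subsection{Upper bound on the delay}

Let $T_k$ be the number of data slots in round $k$. The following is proved in Appendix~\ref{app:code}.

\begin{proposition}\label{prop:rounds}
There is a constant $C_1$, depending only on $q$, such that with $\bar T\equiv c/q+C_1\Delta$ we have $\cL_m\big((T_k-\bar T)_k\big)\lesssim c$ on average.
\end{proposition}

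\begin{remark}
For $M\ge n$, a block thus costs of order $\sqrt{n\ell}$ extra data slots, and its signs cost of order $c/(\ell b)$ control slots. The two terms balance at $(nc/b)^{1/3}$, which replaces the $\sqrt{c\log n}$ of block RLC.
\end{remark}

\begin{proposition}\label{prop:upper}
Let $b_*=\min\{b,1/\eps\}$ and $\beta_*=n\eps/b_*$. For suitable $\ell$ and $M$ the code has
$\bar D_{n:n}\lesssim\eps^{-2}\log(1+\sqrt{\beta_*})$.
\end{proposition}

\begin{IEEEproof}
Let $\psi=\log(1+\sqrt{\beta_*})$, so that $\psi\ge\frac12\min\{1,\sqrt{\beta_*}\}$. For a constant $K\ge2$ to be chosen, take
\[
\ell=\lceil K/(\eps b_*)\rceil,\qquad M=\lceil K\psi b_*/\eps\rceil .
\]
Since $K\psi b_*/\eps\ge K/(2\sqrt\eps)\ge1$, we have $c\le8K^2\psi/\eps^2$ and $\ell\le4M^2$. Also
\[
\Big(\frac\Delta{\eps c}\Big)^2\le\frac{b_*\,n_0\log(\e n/n_0)}{4K\eps M^2}\le\frac1K .
\]
For the last inequality, if $\beta_*\le1$, use $n_0\log(\e n/n_0)\le n$ and $M^2\ge nb_*/\eps$. If $\beta_*>1$, then $M\ge b_*/\eps$ and so $\log(\e n/n_0)\le1+\log\beta_*\le4\psi$; now use $n_0\le M$.

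In particular $\Delta\le c$. As $c\le8M^3$, a record has $\lesssim M$ bits. By \eqref{eq:logn}, $k_0'\lesssim M/b_*+\Delta\lesssim\eps c/\sqrt K$, with constants independent of $K$. Fix $K$ so large that
\[
k_0'\le\eps c/2,\qquad\bar T+1\le(1+\eps/2)c/q .
\]
Then $\tau\equiv\bar T/(1-\eps/2)\le c/\lambda-1$, because $(1+\eps/2)(1-\eps)\le1-\eps/2$.

From any starting time, $x$ data slots are completed within time $x/(1-\eps/2)+c+1$. Let $f_m$ be the time at which round $m$ ends. Going back to the last round that had to wait for its block gives
\begin{align*}
f_m&\le\max_{i\in[m]}\Big\{a_{ic}+\frac1{1-\eps/2}\sum_{k=i}^mT_k\Big\}+c+1\\
&\le\max_{i\in[m]}\{a_{ic}+(m-i)\tau\}+2\cL_m\big((T_k-\bar T)_k\big)+\tau+c+1 .
\end{align*}
By Lem.~\ref{lem:queue}$ii)$ and Prop.~\ref{prop:rounds}, $f_m-a_{mc}\lesssim c$ on average.

Apply Lem.~\ref{lem:stream} to the records with $s=q/2$, so that $\varrho\le1/(2n)$. The probability that some receiver lacks one of the first $p$ records at the end of period $p+u$ is at most $2^{1-u}$. The bound concerns only the erasures and coefficients of control slots, which are independent of $(f_m)$. So the expected time from $f_{m+1}$ until all receivers have block $m$ is $\lesssim c$. The packets of block $m$ arrive after $a_{(m-1)c}$, and $\E[a_{(m+1)c}-a_{(m-1)c}]=2c/\lambda$. Hence $\bar D_{n:n}\lesssim c\lesssim\psi/\eps^2$.
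\end{IEEEproof}

\section{Dependence of the optimal delay on $\eps$, $n$ and $b$}\label{sec:dep}

\begin{theorem}\label{thm:main}
Fix $q\in(0,1)$. Uniformly over $n\ge2$, $0<\eps\le1/2$ and $1\le b\le1/\eps$,
\[
\bar D^*_{n:n}\asymp\eps^{-2}\log\big(1+\sqrt{n\eps/b}\big),\qquad
\bar D^*\asymp\min\big\{\sqrt{n/b}\;\eps^{-3/2},\ \eps^{-2}\big\}.
\]
\end{theorem}

\begin{IEEEproof}
The lower bounds are Prop.~\ref{prop:lower}. Prop.~\ref{prop:upper} gives the upper bound on $\bar D^*_{n:n}$, and with it $\bar D^*\lesssim\eps^{-2}\sqrt\beta$. Prop.~\ref{prop:nofb} gives $\bar D^*\lesssim\eps^{-2}$.
\end{IEEEproof}

\begin{corollary}\label{cor:fixedn}
Fix $q$ and $n\ge2$. Uniformly over all $b\ge1$ and $0<\eps\le1/2$, both $\bar D^*$ and $\bar D^*_{n:n}$ are of order
\[
\eps^{-1}+b^{-1/2}\eps^{-3/2}.
\]
\end{corollary}

\begin{IEEEproof}
For $b\le1/\eps$ use Thm.~\ref{thm:main}. For $b>1/\eps$, Props.~\ref{prop:lower} and \ref{prop:upper} give $1/\eps\lesssim\bar D^*\le\bar D^*_{n:n}\lesssim\sqrt n/\eps$.
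\end{IEEEproof}

So the single-receiver order $\eps^{-1}$ is attainable exactly when the packet length is at least of order $1/\eps$. On a fixed channel, the smallest gap to capacity at mean delay $D$ is of order $D^{-2/3}$.

\begin{remark}
For a code that ignores the feedback, the mutual informations $K$ in the proof of Prop.~\ref{prop:lower} vanish, and the last term of \eqref{eq:final} disappears. Taking $m=2$ and $m=n$ there gives $\bar D\gtrsim\eps^{-2}$ and $\bar D_{n:n}\gtrsim\eps^{-2}\log n$. Thus, for $b\le1/\eps$, feedback improves the order of $\bar D$ exactly when $n=o(b/\eps)$. At the other extreme, if $b\le1/\eps$ and $n\ge(b/\eps)^2$, then $\bar D^*_{n:n}\asymp\eps^{-2}\log n$. In that range no code improves on the delay scale of the block codes studied in \cite{XW}.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have found the order of the least in-order delay on the broadcast erasure channel with feedback, when every transmitted bit is counted. Although the feedback is free and perfect, acting on it consumes forward capacity. This leads to the exponent $3/2$ and to a single parameter, $n\eps/b$, that governs the value of feedback.

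Three questions remain. First, for $b$ much larger than $1/\eps$ our bounds match only when $n$ is bounded. Second, we have treated only equal reception probabilities, and have not sought the leading constant. Third, it is natural to ask whether the same exponent holds for two independent copies of other memoryless channels, such as the binary symmetric channel.

\appendices

\section{Proofs from \S\ref{sec:nofb}}\label{app:nofb}

\begin{IEEEproof}[Proof of Lem.~\ref{lem:rank}]
Failure means that the homogeneous system has a solution whose first nonzero group is some $i\le p$. There are at most $d^{\sum_{l\ge i}k_l}$ candidate vectors for a given $i$. Each one solves the system with probability $d^{-\sum_{l\ge i}r_l}$. Finally, $\min\{1,d^x\}\le\e^{sx}$ for all real $x$, since $s<\log2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lem.~\ref{lem:stream}]
Apply Lem.~\ref{lem:rank} with $M=p+u-1$, where $r_l$ is the number of receptions among the $k'$ slots of period $l+1$. The $r_l$ are independent, and $\E\,\e^{s(k-r_l)}\le\e^{-s^2k'+s^2k'/8}\le\varrho$. The failure probability is therefore at most $\sum_{v\ge u}\varrho^v\le2\varrho^u$.
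\end{IEEEproof}

\begin{IEEEproof}[Proof of Lem.~\ref{lem:queue}]
We have $\cL_0=0$ and $\cL_{m+1}=(\cL_m+z_{m+1})^+$. So $\E\cL_{m+1}^2\le\E\cL_m^2-2\delta\,\E\cL_m+v$, and summing over $0\le m\le N$ gives $i)$. For $ii)$, apply $i)$ to $z_k=\tau-(a_{kc}-a_{(k-1)c})$, with $\delta=c/\lambda-\tau\in[1,c/\lambda]$ and $v=c/\lambda^2+\delta^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:nofb}]
Let $s=\eps q/2$, $k'=\lceil3/s^2\rceil$, $k=\lfloor(q-s)k'\rfloor$ and $c=k-1$. Then $c\ge\lambda k'+sk'-2\ge\lambda(k'+1)$. Use a $(k,k')$ stream with periods of $k'$ slots. Each group consists of a flag equal to $1$ and the oldest waiting block of $c$ packets. If no complete block is waiting, the group is all zero. Block $m$ enters the stream by time $\max_{i\in[m]}\{a_{ic}+(m-i+1)k'\}$. By Lem.~\ref{lem:queue}$ii)$ with $\tau=k'$, a packet waits $\lesssim k'$ on average to enter. By Lem.~\ref{lem:stream}, a given receiver then needs a bounded expected number of periods to recover it and all earlier packets.
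\end{IEEEproof}

\section{Proofs from \S\ref{sec:conv}}\label{app:conv}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:lower}]
By \eqref{eq:trivial} we may assume that $\eps$ is smaller than a constant depending on $q$. We treat two cases together: either $D=\bar D$ and $m=2$, or $D=\bar D_{n:n}$ and $2\le m\le n$. Assume $D<\infty$, and let $L=\lceil C_0D\rceil$ with $C_0$ to be chosen. Form $\lfloor n/m\rfloor$ disjoint groups of $m$ receivers. In this proof $\av{\cdot}$ also averages over the groups, before the upper limit is taken.

Fix an integer $T\ge\log m$ and put $t'=t+L+T$. Label the members of a group $1,\dots,m$. Let $J$ be the first member with the fewest receptions in the $T$ slots $(t+L,t']$. Let $\Gamma\ge0$ be the number of receptions of member $1$ in those slots, minus that of $J$.

\emph{Step 1: $\Gamma$ is often large.} There is a constant $p\in(0,1/\e)$ such that, for every $s\ge1$, a Binomial$(s,q)$ RV deviates from its mean by at least $p\sqrt s$ in each given direction with probability at least $p$. This follows from the central limit theorem for large $s$, and directly for the finitely many other $s$.

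Cut the $T$ slots into $k=\lceil\log m/\log(1/p)\rceil\le T$ pieces, each of length at least $T/(2k)$. With probability at least $p^k\ge p/m$, a given member falls short in every piece, and so by at least $p\sqrt{kT/2}$ in total. One of the members $2,\dots,m$ does so with probability at least $1-\e^{-p/2}$. Independently, member $1$ exceeds its mean with probability at least $p$. Hence, for a constant $p_0>0$,
\begin{equation}\label{eq:gamma}
\Pb\big(\Gamma\ge p_0\sqrt{T\log m}\big)\ge p_0 .
\end{equation}

\emph{Step 2: old packets are usually delivered.} Let $B(t)$ be the event that packet $A(t)$ has not been delivered to some member of the group by time $t+L$. That packet then has delay greater than $L$ at that member. At most $a_{i+1}-a_i+1$ integers $t$ have $A(t)=i$, this quantity has second moment $\lesssim1$, and $\Pb(A(\tau)>2\tau)\to0$. So the Cauchy--Schwarz and Markov inequalities give
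\[
\sum_{t\le\tau}\Pb(B(t))\lesssim\sum_{i\le2\tau}\Big(\frac1L\,\E\max_{j\in[m]}D_{j,i}\Big)^{1/2}+o(\tau).
\]
When $D=\bar D$, bound the maximum by the sum of its two terms. In both cases, concavity gives $\av{\mathbf 1_{B(t)}}\lesssim\sqrt{D/L}$. Choose $C_0$, depending only on $q$, so that $\av{\mathbf 1_{B(t)}}\le p_0/4$.

\emph{Step 3: accounting for $\Gamma$.} Outside $B(t)\cup B(t')$ the $\zeta$ terms vanish. Write \eqref{eq:identity} at $t$ and $t'$ for members $1$ and $J$, subtract, and drop $-[v_J(t')-v_J(t)]\le0$. Using $[f]_x^y=f(y)-f(x)$, we get
\begin{align}
\Gamma\le{}&[N_J-N_1]_{t'}^{t'+L}+[w_1]_{t+L}^{t'+L}+[v_1]_t^{t'}+\theta_1(t')+\theta_J(t)\nonumber\\
&-[w_J]_{t+L}^{t'+L}-\theta_1(t)-\theta_J(t')+|G_1(t)-G_J(t)|+|G_1(t')-G_J(t')|.\label{eq:account}
\end{align}
We bound the average of the positive part of each term. The index $J$ is independent of $\cP_t$ together with all the $G_j(t)$ and $\theta_j(t)$. It is determined by $\cP_{t'}$, and is independent of the erasures after $t'$.

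The first term contributes at most $\sqrt L$. The next four contribute $\lesssim\eps(T+L)+1$, by \eqref{eq:llr}, \eqref{eq:budget} and \eqref{eq:theta}. The three subtracted terms contribute $\lesssim\log m$, by \eqref{eq:llr}.

For the last two terms, condition on the seed, the arrival times, $J$, and the past at the start of the relevant window. Apply Lem.~\ref{lem:hybrid} to members $1$ and $J$; if $J=1$ the term is zero. The resulting $K$ is at most the conditional mutual information between $X^W$ and the erasures of the whole group in the window. The erasures of different groups are independent, so these informations, in the mean, sum to at most $I(S^W;X^W|\cP_t)$. By \eqref{eq:openloop}, $\av K\lesssim\eps bLm/n$. By concavity, the two terms contribute $\lesssim\sqrt L+L\sqrt{\eps bm/n}+\eps L$. They also contribute at most $4L$, since $G_j\ge0$ has conditional mean at most $L$.

By \eqref{eq:gamma}, the mean of $\Gamma$ restricted to the complement of $B(t)\cup B(t')$ is at least $p_0\sqrt{T\log m}\,\big(p_0-\Pb(B(t))-\Pb(B(t'))\big)$. With Step 2, this gives a constant $C\ge1$ such that
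\[
\sqrt{T\log m}\le C\Big(\eps T+\log m+\eps L+\sqrt L+L\min\{1,\eps\sqrt{m/\beta}\}\Big).
\]

\emph{Step 4: choice of $T$ and $m$.} Take $T=\lceil(4C\eps)^{-2}\log m\rceil$. For small $\eps$ we have $T\ge\log m$, the left side is at least $\log m/(4C\eps)$, and $C(\eps T+\log m)\le\log m/(8C\eps)$. Therefore
\begin{equation}\label{eq:final}
\eps^{-1}\log m\lesssim\eps L+\sqrt L+L\min\{1,\eps\sqrt{m/\beta}\}.
\end{equation}
Since $D\ge1$, we have $L\lesssim D$. Taking $m=2$ gives $\bar D\gtrsim\min\{\eps^{-2},\max\{\eps^{-1},\eps^{-2}\sqrt\beta\}\}$, which is the first claim. It implies the second claim when $\beta<2$. When $\beta\ge2$, take $m=\lfloor\beta\rfloor\le n$. Then \eqref{eq:final} gives $\eps^{-1}\log m\lesssim\eps L+\sqrt L$, so $\bar D_{n:n}\gtrsim\eps^{-2}\log m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:errors}]
Fix $j$. For given seed and arrival times, let $H_i\in[0,1]$ be the conditional entropy of $U_i$ given the outputs of $j$ up to time $a_i+L$, divided by $\log d$. The binary entropy of $\eps^2$ is at most $2\eps$ bits, so Fano's inequality gives $\E H_i\le3\eps$. Since $A(\tau)/\tau\to\lambda$ in mean,
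\[
\E\sum_{i\le A(\tau)}H_i\le6\eps\tau+\E(A(\tau)-2\tau)^+=6\eps\tau+o(\tau).
\]
Now $I(U;Z_j^\tau)/\log d\ge\E\sum_{i\le A(\tau-L)}(1-H_i)$. So \eqref{eq:total} holds with $7\eps$ in place of $q\eps$, and Prop.~\ref{prop:budget} holds up to a constant factor.

Repeat the preceding proof with $m=2$ and the given $L$. Omit Step 2, and instead add $\sum_{j=1}^2|\zeta_j(t')-\zeta_j(t)|$ to the right side of \eqref{eq:account}. Write $\zeta_j(t')-\zeta_j(t)=\zeta'-\zeta''$, where
\[
\zeta'=-\log_dP\big(U^{A(t')}\big|U^{A(t)},Z_j^{t'+L}\big)\ge0,\qquad
\zeta''=\log_d\frac{P(U^{A(t)}|Z_j^{t'+L})}{P(U^{A(t)}|Z_j^{t+L})} .
\]
We have $\E\zeta'\le\E\sum_{A(t)<i\le A(t')}H_i$, so $\av{\zeta'}\le6\eps(T+L)$. The sum over $t$ of $\E[\zeta''-\zeta']$ telescopes, and is bounded above because $\zeta_j\ge0$. So $\av{\zeta''}\le\av{\zeta'}$. As $\zeta''$ is an LLR, \eqref{eq:llr} shows that the added terms contribute $\lesssim\eps(T+L)+1$. Hence \eqref{eq:final} still holds.
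\end{IEEEproof}

\section{Proofs from \S\ref{sec:code}}\label{app:code}

\begin{IEEEproof}[Proof of Lem.~\ref{lem:balance}]
In this proof, constants depend only on $B$.

\emph{Step 1: a potential.} Let $\kappa\ge1$ be a constant to be chosen. For $x\in\mathbb R^N$, in any dimension $N$, put
\[
\Phi(x)=\min_{u>\|x\|_\infty}\Big\{u+\sum_{j=1}^N\Big(\frac{\kappa^2}{u-x_j}+\frac{\kappa^2}{u+x_j}\Big)\Big\}.
\]
Then $\Phi(0)=2\kappa\sqrt{2N}$. Increasing $u$ by $\|\delta\|_\infty$ shows that $\Phi(x+\delta)\le\Phi(x)+\|\delta\|_\infty$. At the minimizing $u$, which is unique by strict convexity, define
\[
p_j=\frac{\kappa^2}{(u-|x_j|)^2},\qquad p_j'=\frac{\kappa^2}{(u+|x_j|)^2},\qquad w_j=\mathrm{sgn}(x_j)(p_j-p_j').
\]
Stationarity in $u$ gives $\sum_j(p_j+p_j')=1$. It follows that
\begin{equation}\label{eq:phi}
\|x\|_\infty\le\Phi(x)\le u+\kappa\sqrt{2N},\qquad u\ge\kappa\sqrt N,\qquad\|p\|_2-\|w\|_2\le\|p'\|_2\le\sqrt N\kappa^2/u^2 .
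\end{equation}

Let $\delta\in\mathbb R^N$ and $z_j\ge\max\{1,|\delta_j|\}$. We claim that
\begin{equation}\label{eq:taylor}
\Phi(x+\delta)\le\Phi(x)+w\cdot\delta+\sum_j\rho_j,\qquad\rho_j\equiv\min\{2z_j,\ 16p_j^{3/2}z_j^4/\kappa\}.
\end{equation}
First move the coordinates with $|\delta_j|\le(u-|x_j|)/2=\kappa/(2\sqrt{p_j})$, keeping $u$ fixed. For $|s|\le y/2$ we have $1/(y-s)\le1/y+s/y^2+2s^2/y^3$. So each such coordinate adds at most $w_j\delta_j+4p_j^{3/2}\delta_j^2/\kappa$. The last term is at most $2p_j|\delta_j|$, and hence at most $\rho_j$. Then move the other coordinates, using the Lipschitz bound. Each adds at most $|\delta_j|\le w_j\delta_j+2|\delta_j|$. For these, $2|\delta_j|\le2|\delta_j|(2\sqrt{p_j}|\delta_j|/\kappa)^3$, so $2|\delta_j|\le\rho_j$. This proves \eqref{eq:taylor}.

\emph{Step 2: one move.} Drop the index $i$, and restrict all vectors to the coordinates of $x$. The rule is to choose $\sigma$ so that $\sigma\,w\cdot\xi\le0$, and to move $x$ by
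\[
\delta=g/M+\nu+\sigma\xi .
\]
The RVs $z_j=1+|\nu_j|+|\xi_j|$ are independent and bound $|\delta_j|$. For $0<\theta\le1$,
\[
\E\,\e^{\theta\sum_j\rho_j}\le\prod_j\big(1+\theta\,\E[\rho_j\e^{2z_j}]\big)\le\exp\Big(\frac{C_2\theta}\kappa\sum_jp_j^{3/2}\Big)\le\exp\Big(\frac{C_2\theta}\kappa\|p\|_2\Big),
\]
where $C_2$ does not depend on $\kappa$. The last step is Cauchy--Schwarz with $\sum_jp_j\le1$.

The hypotheses imply that $\nu$ and $\xi$ have mean zero. For a unit vector $v$, the RV $v\cdot\xi$ has variance at least $1/B$ and bounded fourth moment. By H\"older's inequality, $\E|v\cdot\xi|\ge3\eta$ for a constant $\eta\in(0,1]$; this defines $\eta$. Take $v$ with $w=\|w\|_2v$. Then $w\cdot\delta\le\|w\|_2Y$, where $Y=\eta+v\cdot\nu-|v\cdot\xi|$. We have $\E Y\le-2\eta$, and $\E[Y^2\e^{|Y|}]$ is bounded. So there is a constant $\theta\in(0,1]$ with $\E\,\e^{sY}\le\e^{-\eta s}$ for $0\le s\le\theta$. As $\|w\|_2\le1$, this gives $\E\,\e^{\theta w\cdot\delta}\le\e^{-\theta\eta\|w\|_2}$.

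Choose $\kappa=\max\{1,3C_2/\eta\}$. By \eqref{eq:taylor} and Cauchy--Schwarz,
\begin{equation}\label{eq:drift}
\E\exp\Big(\frac\theta2\big(\Phi(x+\delta)-\Phi(x)\big)\Big)\le\exp\Big(\frac{\theta\eta}2\Big(\frac{\|p\|_2}3-\|w\|_2\Big)\Big).
\end{equation}

\emph{Step 3: the case $n\le M$.} Start from $x=0\in\mathbb R^n$ and make $M$ moves. The final position is the vector in the statement. If $\Phi(x)\ge4\kappa\sqrt n$, then $u\ge2\kappa\sqrt n$ by \eqref{eq:phi}. So $p_j'\le1/(4n)$ and $\sum_jp_j\ge3/4$. This gives $\|p\|_2\ge3/(4\sqrt n)\ge3\|p'\|_2$ and $\|w\|_2\ge\frac23\|p\|_2$. The exponent on the right of \eqref{eq:drift} is then at most $-\theta\eta/(8\sqrt n)$. For every $x$ it is at most $1$.

Let $E_i$ be the mean of $\exp(\frac\theta2(\Phi-4\kappa\sqrt n))$ after $i$ moves. Then $E_0\le1$ and $E_{i+1}\le\e^{-\theta\eta/(8\sqrt n)}E_i+\e$, so $E_M\lesssim\sqrt n$. By Markov's inequality, the final position has $\Pb(\Phi>4\kappa\sqrt n+y)\lesssim\sqrt n\,\e^{-\theta y/2}$. Hence $\E\Phi^2\lesssim n$.

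\emph{Step 4: the case $n>M$.} We apply the rule to a growing set of \emph{active} coordinates. Initially these are the $M$ coordinates with the largest $|g_j|$, and $x=0$. The others have $|g_j|\le\|g\|_2/\sqrt M\le\sqrt M$. Let $R^2=16BM\log(\e n/M)$. An inactive coordinate $j$ becomes active after the first move $i$ with $|\sum_{l\le i}(\nu_{l,j}+\sigma_l\xi_{l,j})|\ge R$. It then enters $x$ with value zero.

While $j$ is inactive, the sign is independent of $(\nu_{i,j},\xi_{i,j})$ given the past. So the increments of this sum have conditional moment generating function at most $\e^{4Bs^2}$. By the maximal inequality for supermartingales, $j$ is activated with probability at most $2\e^{-R^2/(16BM)}\le M/n$. The final dimension $N'$ thus has $\E N'\le2M$.

By \eqref{eq:phi}, adding a zero coordinate in dimension $N$ increases $\Phi$ by at most $2\kappa^2/u\le2\kappa/\sqrt N$. All additions together cost at most $4\kappa\sqrt{N'}$. Again by \eqref{eq:phi}, the exponent in \eqref{eq:drift} is always at most $\theta/(2\sqrt M)$. So the total change $\Sigma$ of $\Phi$ over the $M$ moves has $\E\,\e^{\theta\Sigma/2}\le\e^{\theta\sqrt M/2}$, which gives $\E[((\Sigma)^+)^2]\lesssim M$. The final position therefore has $\E\|x\|_\infty^2\lesssim M$.

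Every coordinate of the vector in the statement has absolute value at most
\[
\|x\|_\infty+\sqrt M+R+\max_{i,j}\big(|\nu_{i,j}|+|\xi_{i,j}|\big).
\]
The last term has second moment $\lesssim\log(nM)\lesssim M\log(\e n/M)$. This completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:rounds}]
\emph{Step 1: the length of one round.} Condition on $\cF_{k-1}$ and fix a receiver $j$. Its unknowns are the packets of the coding window that it missed when they were sent uncoded. Let group $i$ consist of the unknowns added in step $i$, with those deferred from the previous round placed in group $1$. Let $B_i$ be the number of unknowns in groups $i,\dots,M$, minus the number of combinations received in steps $i,\dots,M$. Since $q\sum_im_i\ge2(1-q)M\ell$,
\[
B_1\le h_{k-1,j}+\sum_i(x^{\sigma_i}_{i,j}-y_{i,j})=h_{k-1,j}-g_{k,j}+r_{k,j}\le V_k\equiv\pi_k+\Delta+\|r_k\|_\infty .
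\]

Now let $i\ge2$ and $l=M-i+1$. Whichever chunk of a pair is added, it brings no more unknowns than there are positions at which $j$ missed at least one of the two chunks. That number is Binomial$(\ell,1-q^2)$. So $B_i$ is at most a sum of $\lesssim l\ell$ independent RVs of range one, with mean at most
\[
(1-q^2)l\ell-2(1-q)l\ell+1=1-(1-q)^2l\ell .
\]
By Hoeffding's lemma there is a constant $s\in(0,1/2]$ with $\sum_{i\ge2}\E\,\e^{sB_i}\lesssim1$.

The signs do not depend on the coefficients, so Lem.~\ref{lem:rank} applies conditionally on the erasures. Consider $t=\lceil2V_k/q\rceil+u$ further combinations after the $M$ steps. Given the erasures during the steps, the number $N$ of these that $j$ receives has $\E\,\e^{-sN}\le\e^{-sqt/2}$. So $j$ is still unfinished after them with probability at most
\[
\e^{-squ/2}\Big(1+\sum_{i\ge2}\E\,\e^{sB_i}\Big)\lesssim\e^{-squ/2}.
\]
Define $\tau_k=(T_k-F-2V_k/q)^+$. A union bound over $j$, together with \eqref{eq:logn}, gives
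\begin{equation}\label{eq:oneround}
T_k\le F+\frac2q\big(\pi_k+\Delta+\|r_k\|_\infty\big)+\tau_k,\qquad\E[\tau_k^2|\cF_{k-1}]\lesssim\log^2n\lesssim\Delta^2 .
\end{equation}

\emph{Step 2: the payments $\pi_k$.} The function $\Psi$ is nonnegative, nondecreasing in each coordinate, and $1$-Lipschitz for $\|\cdot\|_\infty$. Since $\sinh x\ge\cosh x-1$ for $x\ge0$, the derivative of $\Psi(h-\pi)$ in $\pi$ is at most $-(1-1/\e)\le-1/2$ wherever $\Psi(h-\pi)\ge1/\alpha$. Therefore $\pi_{k+1}\le2(\Psi(h_k)-\Psi(g_{k+1}))$. By \eqref{eq:debt} and $g_k\ge0$,
\[
\Psi(h_k)\le\Psi(g_k)+\chi_k+\|r_k\|_\infty,\qquad
\chi_k\equiv\frac1\alpha\log\frac{\sum_j\cosh(\alpha g_{k,j}+\alpha\gamma_{k,j})}{\sum_j\cosh(\alpha g_{k,j})} .
\]
We have $\pi_1=0$ and $0\le\Psi(g_k)\le1/\alpha$. Telescoping gives, for $1\le i\le m$,
\begin{equation}\label{eq:pay}
\sum_{k=i}^m\pi_k\le\frac2\alpha+2\sum_{k=\max\{i-1,1\}}^{m-1}\big(\chi_k+\|r_k\|_\infty\big).
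\end{equation}

The ratio in $\chi_k$ is a convex combination of the numbers $\e^{\pm\alpha\gamma_{k,j}}$, with $\cF_{k-1}$-measurable weights. By Jensen's inequality and Hoeffding's lemma,
\[
\E[\e^{s\chi_k}|\cF_{k-1}]\le\e^{s^2F/8}\qquad\text{for all }s\ge\alpha .
\]
Taking $s=\alpha$ gives $\E[\chi_k|\cF_{k-1}]\le\alpha F/8\lesssim\Delta$. Taking $s=\alpha+F^{-1/2}$ shows that $(\chi_k)^+$ has conditional second moment $\lesssim s^2F^2+s^{-2}\lesssim\Delta^2+c$. By concavity of the logarithm, $\chi_k$ is at least the same convex combination of the $\pm\gamma_{k,j}$, whose second moment is at most $F$. Hence $\E[\chi_k^2|\cF_{k-1}]\lesssim\Delta^2+c$.

\emph{Step 3: conclusion.} By \eqref{eq:resid}, \eqref{eq:oneround} and Step 2, there is a constant $C_3$ such that the adapted sequences
\[
z_k=\frac2q\|r_k\|_\infty+\tau_k-C_3\Delta,\qquad z_k'=\frac4q\big(\chi_k+\|r_k\|_\infty\big)-C_3\Delta
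\]
have conditional means at most $-\Delta$ and conditional second moments $\lesssim\Delta^2+c$. Let $C_1=1+2/q+2C_3$. As $F\le c/q+\Delta$, inequalities \eqref{eq:oneround} and \eqref{eq:pay} give
\[
\cL_m\big((T_k-\bar T)_k\big)\le\frac4{q\alpha}+\cL_m(z)+\cL_{m-1}(z').
\]
By Lem.~\ref{lem:queue}$i)$, the right side is $\lesssim c/\Delta+\Delta$ on average. Since $1\le\Delta\le c$, this is $\lesssim c$.
\end{IEEEproof}

\end{document}
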